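\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,urlcolor=black,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\deck}[1]{\mathcal{D}(#1)}
\newcommand{\closure}[1]{\overline{#1}}

\newtheorem{mythm}{Theorem}[section]
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{mycor}[mythm]{Corollary}
\newtheorem{myquest}[mythm]{Question}
\newtheorem*{myclmn}{Claim}

\begin{document}

\title{Reconstructing Continua by Counting Branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space is \emph{reconstructible} if it is determined by the set of homeomorphism types of its point-deleted subspaces. Gartside, Pitz and Suabedissen proved that a Hausdorff continuum is reconstructible whenever its weight is less than its cardinality, and so in particular whenever it is metrizable.

We give a short proof of this theorem from first principles, using neither finite compactifications nor continuum theory. A separate example shows that the hypothesis on the weight cannot be omitted.
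\end{abstract}

\maketitle

\section{Introduction}

The \emph{Graph Reconstruction Conjecture} of Kelly and Ulam predicts that a finite graph on three or more vertices is determined by its vertex-deleted subgraphs. Pitz and Suabedissen \cite{recpaper} posed the corresponding problem for topological spaces. The \emph{cards} of a space $X$ are the subspaces $X\setminus\{x\}$ for $x\in X$, and the \emph{deck} $\deck{X}$ is the set of their homeomorphism types. We call $X$ \emph{reconstructible} if every topological space $Z$ with $\deck{Z}=\deck{X}$ is homeomorphic to $X$. The unit interval and the spheres are reconstructible, while the Cantor set is not \cite[\S2]{recpaper}.

By a \emph{continuum} we mean a compact connected Hausdorff space, and $w(X)$ denotes the least cardinality of a base of $X$. The main theorem of Gartside, Pitz and Suabedissen \cite[4.12]{part1} says that a continuum $X$ is reconstructible as soon as $w(X)<|X|$. The purpose of this paper is to give a simpler proof of that result (Theorem~\ref{main}).

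The proof in \cite{part1} has two steps. The first shows that a compact Hausdorff space is reconstructible if one of its cards has a maximal finite compactification. It uses Magill's characterisation of $N$-point compactifications and an addition formula for the number of ends at a point. The second step finds such a card. There the \v{S}ura-Bura and Boundary Bumping Lemmas turn the problem into one about components of neighbourhoods, which is settled by a chain of three counting lemmas going back to Whyburn. We know of no other proof: the more general results on compact metrizable spaces in \cite{part2} are derived from the same lemmas.

We keep the two-step plan of \cite{part1}, but carry out both steps with one elementary notion. A \emph{branch} at $x$ is an open set having $x$ as an isolated point of its boundary. An induction shows that in a non-reconstructible compact Hausdorff space every point has three disjoint branches (Lemma~\ref{many}). On the other hand, a point of a continuum with three disjoint branches is determined by four basic open sets (Lemma~\ref{few}). The main saving lies in this second argument, which replaces the continuum theory and all three counting lemmas at once.

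Section~\ref{section2} contains the first lemma, and Section~\ref{section3} contains the second, together with the theorem and its corollaries. These two sections use only basic facts about compact and locally compact spaces, as found in \cite{Eng}. Section~\ref{section4} is not needed for the proof. There we construct a non-reconstructible continuum, answering \cite[Question~5.3]{part1}. As in \cite{part1}, spaces whose decks we consider have at least three points.

\section{Connecting reconstructibility and branches}
\label{section2}

In this section we show that a compact Hausdorff space can fail to be reconstructible only if all its points have many branches.

We write $\partial U$, or $\partial_X U$, for the boundary of $U$ in $X$. An open set $U\subset X$ is a \emph{branch at} $x$ if $x$ is an isolated point of $\partial U$. Equivalently, $x\in\closure{U}\setminus U$ and $\partial U\setminus\{x\}$ is closed.

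This notion is local. If $O$ is an open neighbourhood of $x$, then $\partial_O(U\cap O)=O\cap\partial_X U$, so an open set $U$ is a branch at $x$ in $X$ if and only if $U\cap O$ is a branch at $x$ in $O$. In particular, $x$ has $n$ (pairwise) disjoint branches in $X$ if and only if it has $n$ disjoint branches in $O$.

The following lemma is a reformulation of \cite[3.11]{part1}, and the idea that a non-compact reconstruction supplies one extra end comes from there. The facts in the first paragraph of the proof are from \cite[3.1, 3.3 and 5.2]{recpaper}.

\begin{mylem}
\label{many}
Let $X$ be a compact Hausdorff space which is not reconstructible. Then for every $n\in\N=\{0,1,2,\ldots\}$, every point of $X$ has $n$ disjoint branches.
\end{mylem}

\begin{proof}
Let $Z\not\cong X$ have the same deck as $X$. The cards of $Z$ are locally compact Hausdorff, and any two points of $Z$ lie in a common card. Hence $Z$ is $T_1$, so its cards are open, and so $Z$ is locally compact Hausdorff. In a compact Hausdorff space, the open neighbourhoods of a point are exactly the complements of the compact subsets of its card, so any one card determines the space among compact Hausdorff spaces. Therefore $Z$ is not compact.

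We use induction on $n$, the case $n=0$ being trivial. Assume the statement for $n$ and let $x\in X$. Choose $z\in Z$ with $Z\setminus\{z\}\cong X\setminus\{x\}$, and identify these two cards with a single space $Y$. The point $z$ lies in some card of $Z$, which is open in $Z$ and homeomorphic to an open subset of $X$. So, by the inductive hypothesis, $z$ has disjoint branches $U_1,\ldots,U_n$ in $Z$. We may take them inside a compact neighbourhood $K$ of $z$. Put $U_0=Z\setminus K$. Then $U_0,\ldots,U_n$ are disjoint open subsets of $Y$, and each has the following two properties.
\begin{enumerate}
\item \emph{The closure of $U_i$ in $Y$ is not compact.} For $i\geq1$ this holds because $z$ lies in the $Z$-closure of $U_i$, and for $i=0$ because $Z=K\cup U_0$ is not compact.
\item \emph{The boundary of $U_i$ in $Y$ is compact.} Indeed, it equals $\partial_Z U_i\setminus\{z\}$, which is a closed subset of $K$.
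\end{enumerate}
Now view $U_i$ as an open subset of the compact Hausdorff space $X=Y\cup\{x\}$. By (1) we have $x\in\partial_X U_i$, and by (2) the set $\partial_X U_i\setminus\{x\}=\partial_Y U_i$ is closed in $X$. Thus $U_0,\ldots,U_n$ are $n+1$ disjoint branches at $x$.
\end{proof}

\section{Continua of small weight are reconstructible}
\label{section3}

We now show that few points of a continuum have three disjoint branches, and deduce the theorem.

\subsection{Counting points with three branches}

The next lemma is a relative of Whyburn's theorem on local separating points \cite[III(9.2)]{why} and of its extension \cite[4.11]{part1}. Labelling each exceptional point by finitely many basic open sets is a classical device, familiar from the standard proof of Moore's triod theorem.

\begin{mylem}
\label{few}
Let $G$ be a locally compact Hausdorff space with no non-empty compact open subset. Then at most $w(G)$ points of $G$ have three disjoint branches.
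\end{mylem}

\begin{proof}
We may assume that $G\neq\emptyset$. Then $G$ and $w(G)$ are infinite, and we can fix a base $\mathcal{B}$ of size $w(G)$ which is closed under finite unions.

Suppose that $x$ has disjoint branches $U_1,U_2,U_3$. Choose $B\in\mathcal{B}$ containing $x$ and so small that $N=\closure{B}$ is compact and $N\cap\partial U_i=\{x\}$ for $i=1,2,3$.

\begin{myclmn}
For each $i$ there is $B_i\in\mathcal{B}$ with $B_i\subset U_i$ such that no clopen subset $C$ of $N$ satisfies $N\cap B_i\subset C\subset U_i$.
\end{myclmn}

The set $K=U_i\cap\partial B$ is compact, since it equals $\closure{U_i}\cap\partial B$. At most one clopen subset $C$ of $N$ satisfies $K\subset C\subset U_i$. Indeed, any two such sets agree on $\partial B$, so their symmetric difference is a clopen subset of $N$ contained in $B$; this is compact and open in $G$, and hence empty. If there is such a $C$, then $B\setminus C$ is a neighbourhood of $x$, so it contains a point of $U_i$, and we add this point to $K$. In either case, we now have a compact set $K\subset N\cap U_i$ with no clopen subset of $N$ between $K$ and $U_i$. By compactness there is $B_i\in\mathcal{B}$ with $K\subset B_i\subset U_i$, and this proves the claim.

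Label $x$ by $(B,B_1,B_2,B_3)$. There are only $w(G)$ possible labels, so it suffices to show that distinct points receive distinct labels. Suppose that $y\neq x$, with disjoint branches $V_1,V_2,V_3$, receives the same label as $x$. The point $y$ lies in at most one $U_i$, and $x$ lies in at most one $V_i$. So there is an index $i$ with $y\notin U_i$ and $x\notin V_i$. For this index,
\[
N\cap\closure{U_i}\cap\closure{V_i}\;=\;N\cap(U_i\cup\{x\})\cap(V_i\cup\{y\})\;=\;N\cap U_i\cap V_i .
\]
This set is therefore clopen in $N$. It lies between $N\cap B_i$ and $U_i$, contradicting the claim.
\end{proof}

\subsection{The reconstruction theorem}

\begin{mythm}[Gartside, Pitz and Suabedissen {\cite[4.12]{part1}}]
\label{main}
If $X$ is a Hausdorff continuum and $w(X)<|X|$, then $X$ is reconstructible.
\end{mythm}

\begin{proof}
Let $G$ be any card of $X$. A compact open subset of $G$ is a proper clopen subset of $X$, and hence empty. Since $X$ is infinite, $w(G)\leq w(X)<|X|=|G|$. By Lemma~\ref{few}, some point of $G$ does not have three disjoint branches in $G$, and hence does not have them in $X$. By Lemma~\ref{many}, $X$ is reconstructible.
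\end{proof}

The two corollaries drawn in \cite{part1} follow in the same way.

\begin{mycor}[{\cite[4.13 and 4.14]{part1}}]
\label{interior}
A compact Hausdorff space $X$ is reconstructible if some metrizable continuum $D\subset X$ has non-empty interior in $X$. This applies to all metrizable continua, and more generally to all compact metrizable spaces with countably many components.
\end{mycor}

\begin{proof}
An isolated point has no branch, so by Lemma~\ref{many} we may assume that $X$ has no isolated points. Pick $p\in D$ and put $G=\operatorname{int}(D)\setminus\{p\}$. This non-empty open set has countable weight, and it is uncountable by the Baire Category Theorem. A compact open subset of $G$ is a proper clopen subset of $D$, and hence empty. Now apply Lemmas~\ref{few} and~\ref{many} as before. Finally, if a compact metrizable space has countably many components, then one of them has non-empty interior, again by Baire's theorem.
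\end{proof}

\section{Examples and Questions}
\label{section4}

\subsection{Graphs and the Cantor set}

Corollary~\ref{interior} covers every compact Hausdorff space with an open subset homeomorphic to $(0,1)$. We thus recover the result of \cite[5.1]{part1} that finite graphs and compact graph-like spaces with an edge are reconstructible.

The real line shows that `three' cannot be replaced by `two' in Lemma~\ref{few}. The Cantor set, in which every point has three disjoint branches, shows that the assumption on compact open sets is needed.

\subsection{A non-reconstructible continuum}

It is asked in \cite[Question~5.3]{part1} whether Theorem~\ref{main} holds without the assumption $w(X)<|X|$. By Lemma~\ref{many}, a counterexample has to branch at every point. We build one from a tree of functions modelled on the universal $\mathbb{R}$-trees of \cite{MNO}, but carrying a coarser topology. Everywhere-branching trees give non-compact non-reconstructible spaces in \cite[\S2.2]{recpaper}, and the idea of absorbing an extra piece by a shift is used for sequences of clopen sets in \cite{part2}.

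Let $Q$ be the set of all functions $s\colon(0,a)\to\N$ with $0\leq a<\infty$, and let $P$ be the set of all functions $u\colon(0,a]\to\N$ with $0<a<\infty$ and $u(a)\neq0$. In both cases $a$ is the \emph{height} of the function, written $h(s)$ or $h(u)$. Let $r\in Q$ be the empty function and put $T=Q\setminus\{r\}$. For $u\in P$ let $O_u=\{s\in Q\colon u\subset s\}$, and define
\[
f_u(s)=\begin{cases}h(s)-h(u)&\text{if }s\in O_u,\\ 0&\text{otherwise.}\end{cases}
\]
Give $Q$ the coarsest topology making $h$ and all $f_u$ continuous. For every $g\colon(0,\infty)\to\N$, the \emph{ray} $a\mapsto g|_{(0,a)}$ is a continuous map $[0,\infty)\to Q$, because its composition with $f_u$ is either $0$ or $\max\{0,a-h(u)\}$.

Given a point $p$ of a space $A$, we write $A\vee_p Q$ for the quotient of $A\oplus Q$ which identifies $p\in A$ with $r\in Q$.

\begin{mylem}
\label{tree}
The space $Q$ is locally compact Hausdorff. For all $p,q\in T$, not necessarily distinct, there is a homeomorphism $Q\vee_p Q\to Q$ fixing the points $r$, $p$ and $q$ of the first copy of $Q$.
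\end{mylem}

\begin{proof}
Two distinct points of equal height differ at some $a$, where one of them, say $s$, is non-zero. Then $f_u$ separates them for $u=s|_{(0,a]}$. So $Q$ is Hausdorff.

For local compactness, we show that each set $\{h\leq M\}$ is compact. Let $\mathcal{U}$ be an ultrafilter on $Q$ containing this set, and put $a=\lim_{\mathcal{U}}h$. The $u\in P$ with $h(u)<a$ and $O_u\in\mathcal{U}$ form a chain under inclusion. Let $s$ be their union, extended by zeros to $(0,a)$. Any $u\in P$ with $u\subset s$ is contained in a member of the chain, since its last value is non-zero. So for $h(u)<a$ we have $s\in O_u$ if and only if $O_u\in\mathcal{U}$, which gives $\lim_{\mathcal{U}}f_u=f_u(s)$. For $h(u)\geq a$ both sides of this equation vanish. Hence $\mathcal{U}$ converges to $s$.

Now let $p,q\in T$ and $a=h(p)$. For $n\geq1$ let $p_n\in P$ extend $p$ by the value $n$ at $a$. Choose $m\geq1$ such that $q\notin W=\bigcup_{n\geq m}O_{p_n}$. Define $\sigma\colon Q\to Q$ to be the identity outside $W$, and to raise the value $s(a)$ by one for $s\in W$. Define $\tau\colon Q\to Q$ by $\tau(r)=p$ and $\tau(s)=p_m{}^\frown s$ for $s\in T$, where $p_m{}^\frown s$ is $p_m$ followed by the translate of $s$ by $a$. Then $\sigma$ is a bijection onto $Q\setminus O_{p_m}$ fixing $r$, $p$ and $q$, and $\tau$ is a bijection onto $O_{p_m}\cup\{p\}$. Together they give a bijection $\varphi\colon Q\vee_pQ\to Q$. We have $h\circ\sigma=h$ and $h\circ\tau=h+a$. Moreover, for $u\in P$:
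\begin{itemize}
\item $f_u\circ\sigma$ is $0$ if $u\supset p_m$; it is $f_v$ if $u\supset p_n$ for some $n>m$, where $v$ is $u$ with its value at $a$ lowered by one; and it is $f_u$ otherwise.
\item $f_u\circ\tau$ is $h+a-h(u)$ if $u\subset p_m$; it is $f_v$ if $u=p_m{}^\frown v$ with $v\in P$; and it is $0$ otherwise.
\end{itemize}
So $\varphi$ is continuous, and the preimage of each set $\{h\leq M\}$ is compact. As the interiors of these sets cover $Q$, the inverse of $\varphi$ is continuous too.
\end{proof}

\begin{mythm}
There is a path-connected Hausdorff continuum which is not reconstructible.
\end{mythm}

\begin{proof}
For $q\in T$ let $Q_q=Q/\{r,q\}$. Let $L$ be the topological sum of $\aleph_0$ copies of $T$ and $\aleph_0$ copies of each $Q_q$, and let $X=L\cup\{\infty\}$ be its one-point compactification. Every point of $L$ is represented in its summand by some $s\in T$. Following a ray upwards from $s$, we eventually leave every compact subset of that summand, and so converge to $\infty$. Hence $X$ is a path-connected continuum.

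Let $Y$ be the one-point compactification of $L\oplus Q$, and let $Z=Y\setminus\{r\}$, where $r$ is taken in the new summand $Q$. Since $r$ is not isolated, $Z$ is not compact. We show that $\deck{Z}=\deck{X}$.

First, $Z\setminus\{\infty\}=L\oplus T\cong L=X\setminus\{\infty\}$. For any other $z\in Z$, the card $Z\setminus\{z\}$ is also the card of $Y/\{r,z\}$ at the collapsed point, and $Y/\{r,z\}$ is the one-point compactification of $L_z=(L\oplus Q)/\{r,z\}$.

If $z$ lies in the new summand, then $L_z=L\oplus Q_z\cong L$, so $Z\setminus\{z\}$ is homeomorphic to a card of $X$.

If $z\in L$, then $L_z=L\vee_zQ$. Let $p\in T$ represent $z$ in its summand. The homeomorphism of Lemma~\ref{tree} restricts to a homeomorphism $T\vee_pQ\to T$, and induces a homeomorphism $Q_q\vee_pQ\to Q_q$, both fixing $p$. Whichever summand contains $z$, we obtain a homeomorphism $L_z\to L$ taking the collapsed point to $z$. Thus $Z\setminus\{z\}\cong X\setminus\{z\}$.

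This accounts for all cards of both spaces.
\end{proof}

The continuum just constructed is not first countable, since $\infty$ is not a $G_\delta$-point.\footnote{It does have $G_\delta$-points, such as the constant function $1$ on $(0,1)$ in a copy of $T$. Section~6 of the arXiv version of \cite{recpaper} states that a compact Hausdorff space with points of both kinds is reconstructible. The reasoning there takes the card at a non-$G_\delta$-point to be pseudocompact, which need not hold, as the card $L$ shows.} This suggests the following question.

\begin{myquest}
Is there a first countable Hausdorff continuum which is not reconstructible?
\end{myquest}

\end{document}
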